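# Exactly Displacement-Noise-Free Gravitational-Wave Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Displacement-noise-free interferometry removes test-mass motion and clock noise from light travel times, but only to first order in their amplitudes. We show that the cancellation can be made exact. For almost every network of six or more stations, we construct an observable that vanishes identically in flat spacetime for all band-limited motions and clock errors below a fixed amplitude. It keeps the gravitational-wave response of the linear scheme, even at the frequencies occupied by the noise. For eight stations on a $2\times3\times4$ box we give a response in closed form, and show that smooth noise with no band limit is canceled to all orders.

---

Gravitational waves (GWs) are now observed with laser interferometers [1], whose mirrors must be isolated from any force that could imitate a wave. Kawamura and Chen [2] showed that the two effects can in principle be separated, because a wave acts on light along its whole path and a test mass acts only at the ends. Their three-mass scheme was extended to cancel clock (laser) noise [3], and was given a six-element octahedral form with an $f^2$ low-frequency response [4]. Space-based [5], neutron [6] and cavity [7] versions followed. In all of these the noise is canceled to first order in its amplitude. Here we remove that restriction.

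The restriction matters because the noise is so much larger than the signal. Suppose the middle mass of Ref. [2] is displaced sideways by $x_e$ when it emits a pulse and by $x_r$ when the pulse returns. The change in path lengths leaves $(x_e^2-x_r^2)/L$ in the "noise-free" combination. For micrometer motion and $L=4$ km this is of order $10^{-16}$ m, while $hL=4\times10^{-18}$ m for $h=10^{-21}$. A change in an arm length also spoils the delays on which the cancellation relies. Reference [3] notes that nonlinear couplings make vibration isolation necessary after all, and Ref. [5] assumes a rigid, nonrotating constellation.

Let us consider $N$ stations with nominal positions $\mathbf X_j$, some pairs of which exchange light in both directions. We set $c=1$, take the arms to be of order unity, and use the signature $(-+++)$. The event at which clock $j$ reads $s$ is

$$Z_j(s)=(s,\mathbf X_j)+u_j(s),\qquad u_j=(\tau_j,\mathbf x_j),\tag{1}$$

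where $\tau_j$ is the clock noise and $\mathbf x_j$ the displacement noise. A pulse that leaves $i$ at reading $s$ reaches $j$ at reading $s+L_{ij}+y_{ij}(s)$, where $L_{ij}\mathbf n_{ij}=\mathbf X_j-\mathbf X_i$ and $|\mathbf n_{ij}|=1$. The functions $y_{ij}$ are the only data.

In flat spacetime the two events are null separated. This defines a nonlinear map $y=y[u]$, whose linear part is

$$(Au)_{ij}(s)=k_{ij}\cdot[u_j(s+L_{ij})-u_i(s)],\qquad k_{ij}=(1,\mathbf n_{ij}).\tag{2}$$

On the nominal path, a weak wave adds [2,8]

$$S_{ij}(s)=\frac12\int_0^{L_{ij}}h_{\mu\nu}(s+\sigma,\mathbf X_i+\sigma\mathbf n_{ij})\,k_{ij}^\mu k_{ij}^\nu\,d\sigma .\tag{3}$$

By a *linear combination* $D$ we mean a sum of the $y_{ij}$, each filtered by a finite measure of bounded support, such that $DA=0$.

As a toy model, place eight stations at $(\pm L_1,\pm L_2,\pm L_3)/2$ with $(L_1,L_2,L_3)=(3,4,2)$, and link them along all edges and face diagonals. There are six types of link, $a=1,2,3,12,13,23$, with $L_{12}=5$, $L_{13}=\sqrt{13}$ and $L_{23}=\sqrt{20}$.

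The three reflections of the box split the noise and the data into eight classes, with parities $\chi_l=\pm1$. Within a class, the noise $(\tau,\mathbf x)$ at the corner $(+,+,+)$ determines the noise at the other corners. For time dependence $e^{\lambda s}$, with $\lambda=i\Omega$, Eq. (2) on the links leaving that corner reads

$$L_ay_a=\alpha_a\sum_{l\in a}L_lx_l-L_a\beta_a\tau,\qquad \alpha_a=\chi_ae^{\lambda L_a}+1,\quad\beta_a=\chi_ae^{\lambda L_a}-1,\tag{4}$$

where $\chi_a=\prod_{l\in a}\chi_l$. We write $\gamma_a=L_a\beta_a/\alpha_a$.

In the fully even class, $y_a$ is the average over the eight links of type $a$. For $l=1,2$ we then have

$$\begin{aligned}F_l&\equiv\alpha_l\alpha_3L_{l3}y_{l3}-\alpha_{l3}(\alpha_3L_ly_l+\alpha_lL_3y_3)=\Delta_l\tau,\\ \Delta_l&\equiv\alpha_l\alpha_3\alpha_{l3}(\gamma_l+\gamma_3-\gamma_{l3}).\end{aligned}\tag{5}$$

Each pair of side faces thus reads the common clock error and no other noise. Comparing the two readings gives

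$$Dy=\lambda^{-3}(\Delta_1F_2-\Delta_2F_1).\tag{6}$$

Here $\Delta_l=\frac23L_l^2L_3^2\lambda^3+\mathcal O(\lambda^4)$ is a finite sum of delays, so $\Delta_l/\lambda^3$ is a filter of bounded support.

To go beyond first order, we fit the data with the exact flat-spacetime model and apply $D$ to what is left. Let $\mathcal N$ be the set of noise histories with spectrum in $[-B,B]$ and $|u|,|\dot u|\le\varepsilon$ at all times. It includes static offsets and arbitrarily slow drifts. Fix an integer $M\ge1$, and put

$$\langle s\rangle=1+|s|,\qquad \|y\|=\sup_s\,|y(s)|/\langle s\rangle^M .$$

Let $\hat u\in\mathcal N$ be any minimizer of $\|y-y[\hat u]\|$. One exists, because $\mathcal N$ is compact under locally uniform convergence. Our observable at time $0$ is

$$\Phi=D\big(y-y[\hat u]\big)(0),\tag{7}$$

and other times are obtained by shifting the origin.

Clearly $\Phi=0$ if there is no wave and $u\in\mathcal N$. The real question is whether the fit absorbs the wave. The answer depends on two properties of the linear problem. We call a network *rigid* if

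- **(R1)** the matrix $A(\Omega)$ is injective for every real $\Omega\neq0$;
- **(R2)** the only solutions of $Au=0$ that are polynomial in $s$ are the conformal Killing fields, evaluated on the nominal world lines.

These fields generate translations, Lorentz transformations, dilations, and the special conformal transformations $2(b\cdot z)z-(z\cdot z)b$. They always solve $Au=0$, since they preserve light cones.

**Theorem.** *For a rigid network and any $B$, $M$ and $D$, there is a constant $\Gamma$ with the following property. If $\Gamma\varepsilon\le1$ and the data are $y=y[u]+e$, with $u\in\mathcal N$ and $e$ any continuous perturbation, then*

$$|\Phi-(De)(0)|\le\Gamma\varepsilon\,\|e\|.\tag{8}$$

*The box is rigid, and for it $\Gamma\le C(1+B)^\kappa$ with $C$ and $\kappa$ independent of $B$. Almost every fully linked network of $N\ge6$ stations is rigid and has a combination $D$ that responds to GWs.*

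The right side of Eq. (8) contains no term in $\varepsilon$ alone, so the allowed noise amplitude does not shrink as the wave becomes weaker.

Removing noise implicitly, through a model of the raw data, is the idea of TDI-$\infty$ [9]. There the laser noise enters linearly and the delays are given. Autonomous relativistic positioning [10] recovers orbits from exchanged time stamps, using proper-time clocks and modeled orbits. Here the delays themselves depend on the noise, and neither clocks nor equations of motion are trusted. A recent proposal based on the orbital angular momentum of light [11] uses a different observable, whereas we use travel times alone.

Our proof also borrows three mathematical ideas. Band limitation was used to undo nonlinear distortion by Landau and Miranker [12]. The central estimate is a version of the tangential cone condition for inverse problems [13]. The comparison of local conformal maps follows the pattern of stability proofs for Liouville's theorem [14].

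A simple count suggests that the scheme can work. With $N\ge6$ there are more data streams, $N(N-1)$, than noises, $4N$ [3]. The data can then both determine the noise and test it. The count is not a proof, however. Conformal transformations are invisible, and slowly varying ones are almost invisible, so $A$ has no bounded inverse. The fitted noise may differ from the true noise by far more than $h$, and we must show that this difference is harmless.

Nor can Eq. (7) be replaced by a finite analytic formula. Let $F$ be a function of finitely many samples $y_{ij}(s_n)$, analytic on a ball about zero, that vanishes on all flat data from $\mathcal N$ (with $B>0$). Choose small, generic, constant clock offsets. At each station the reception readings involved are then distinct from one another and from the emission readings. A trigonometric polynomial within the band can change $\tau_j$ at any one of these readings while vanishing at the others. The map from noise to samples therefore has a surjective derivative, and its image contains an open set. Hence $F\equiv0$.

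We now give the rigorous derivation. Constants $C$, and those implied by $\mathcal O$, may depend on the network, $D$ and $M$, but not on $B$ or $\varepsilon$. It suffices to prove that any $u,u'\in\mathcal N$, with flat data $y=y[u]$ and $y'=y[u']$, obey

$$|D(y'-y)(0)|\le\tfrac12\Gamma\varepsilon\,\delta,\qquad\delta\equiv\|y'-y\|.\tag{9}$$

Indeed, the best fit satisfies $\|y[\hat u]-y[u]\|\le2\|e\|$, and $\Phi-(De)(0)=D(y[u]-y[\hat u])(0)$.

We begin with a linear estimate. Let $I=[-1,1]$, $|r|_I=\max_I(|r|+|\dot r|)$ and $m=M+11$. There is a $K\ge1$ such that every $r$ of polynomial growth with spectrum in $[-3B,3B]$ satisfies

$$\min_{\hat\xi}|r-\hat\xi|_I\le K\sup_s\frac{|Ar(s)|}{\langle s\rangle^m},\tag{10}$$

where $\hat\xi$ runs over the conformal Killing fields.

To see this, note that by (R1) the left inverse $(A^\dagger A)^{-1}A^\dagger$ is analytic on the real axis, apart from a pole at $\Omega=0$. Take $p\ge3$ at least as large as the order of that pole. Take a smooth, compactly supported cutoff $\psi$ equal to $1$ near $[-3B,3B]$. Then

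$$\tilde\Theta(\Omega)=\psi(\Omega)(i\Omega)^p(A^\dagger A)^{-1}A^\dagger\tag{11}$$

is the transform of a Schwartz kernel, and $d^pr/ds^p=\Theta*(Ar)$.

Call the supremum in Eq. (10) $J$, and put $K_0=1+\int|\Theta|\langle s\rangle^mds$. On $|s|\le1+\max L_{ij}$, the functions $r$ and $\dot r$ differ by at most $CK_0J$ from a Taylor polynomial $\pi$ of degree $p-1$ and its derivative. Hence $\max_I|A\pi|\le CK_0J$. On this finite-dimensional space of polynomials, (R2) says that the seminorm $\max_I|A\pi|$ vanishes only on conformal fields. So $\pi$ lies within $CK_0J$ of one of them, and Eq. (10) holds with $K=CK_0$.

Next we compare the two sets of world lines $Z$ and $Z'$, using the linear representation of the conformal group [15]. Lift an event $z$ to $P(z)=(1,z,z\cdot z)\in\mathbb R^6$. There is a bilinear form of signature $(4,2)$ for which the product of $P(z)$ and $P(z')$ is $-(z-z')^2/2$.

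For any $6\times6$ matrix $g$, let $q_g(z)$ be the first component of $gP(z)$ and $Q_g(z)$ the next four. If $g\in O(4,2)$, the map $z\mapsto Q_g/q_g$ preserves null separation. The Lie algebra elements $\xi$ correspond one to one to the conformal fields $\hat\xi=Q_\xi-q_\xi z$. At each station define

$$r_g(s)=q_g(Z(s))\,Z'(s)-Q_g(Z(s)).\tag{12}$$

This measures how far $Z'$ is from the image of $Z$, with the denominator cleared. It is *linear* in $g$, its spectrum lies in $[-3B,3B]$, and

$$|r_g|+|\dot r_g|\le C|g|\langle s\rangle^3,\qquad r_1=u'-u,\qquad|r_\xi+\hat\xi|_I\le C\varepsilon|\xi|.\tag{13}$$

By (R1) the stations are not coplanar. A conformal field that vanishes on their world lines for $0\le s\le1$ is therefore zero: its $s^2$ term gives $b=0$, and the remainder is affine. Two group elements within $\varepsilon_1$ of the identity differ by $\xi+\mathcal O(\varepsilon_1|\xi|)$ for some $\xi$. For a fixed small $\varepsilon_1$ and small $\varepsilon$, Eq. (13) then gives

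$$|g-g'|\le C\max_{0\le s\le1}|r_g-r_{g'}|.\tag{14}$$

For each integer $n$, let $r^{(n)}_g$ be Eq. (12) for the shifted histories $u(s+n)$ and $u'(s+n)$. Let $g_n$ minimize $|r_g^{(n)}|_I$ over the group elements within $\varepsilon_1$ of the identity, and call the minimum $\rho_n$. Trying $g=1$ shows that $\rho_n\le C\varepsilon$, and Eq. (14) then gives $|g_n-1|\le C\varepsilon$. Put

$$\rho=\sup_n\rho_n/\langle n\rangle^M .$$

We shall show in three steps that $\rho\le CK\delta$.

(i) *The local comparisons can be chained.* Let $T_n\in O(4,2)$ be time translation by $n$. Its entries are at most quadratic in $n$, and

$$r_g^{(n)}(s)=r_{T_ngT_{-n}}(s+n).$$

Consecutive windows overlap, so Eq. (14) gives $|T_1g_{n+1}T_{-1}-g_n|\le C(\rho_n+\rho_{n+1})$. Conjugating by $T_n$ and summing, we obtain

$$|T_ng_nT_{-n}-g_0|\le C\rho\langle n\rangle^{M+5}.$$

Write $r=r_{g_0}$. Near $s=n$, linearity splits $r$ into $r_{T_ng_nT_{-n}}$, which is bounded by $\rho_n$, and a remainder bounded by Eq. (13). Thus, for all $s$,

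$$|r|+|\dot r|\le C\rho\langle s\rangle^{M+8}.\tag{15}$$

(ii) *The data differ by $Ar$, up to a small error.* We claim that for all $s$,

$$|y'-y-Ar|\le C\varepsilon(\delta+\rho)\langle s\rangle^{m}.\tag{16}$$

Fix a small constant $c_0$. Where $\varepsilon\langle s\rangle^3>c_0$, the claim follows from Eq. (15) and the definition of $\delta$.

Elsewhere, $q\equiv q_{g_0}(Z)=1+\mathcal O(\varepsilon\langle s\rangle^2)$ and $r=\mathcal O(\varepsilon\langle s\rangle^3)$. Take a link $i\to j$, drop the indices on $L$, $k$, $y$ and $y'$, and put $s_*=s+L+y$. Define

$$\begin{aligned}V&=Z_j'(s_*)-Z'_i(s),\\V'&=Z'_j(s+L+y')-Z_i'(s),\\W&=(r_j/q_j)(s_*)-(r_i/q_i)(s).\end{aligned}$$

The vector $V'$ is null by the definition of $y'$. The vector $V-W$ is also null, because $Z'-r/q$ is the conformal image of $Z$. Therefore

$$(V'+V-W)\cdot(V'-V+W)=0 .$$

The first factor is $2Lk+\mathcal O(\varepsilon\langle s\rangle^3)$. In the second, $V'-V=(y'-y)[(1,\mathbf 0)+\mathcal O(\varepsilon)]$. It follows that

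$$y'-y=k\cdot W+\mathcal O\big(\varepsilon\langle s\rangle^3(|y'-y|+|W|)\big).$$

Since $y=\mathcal O(\varepsilon)$, Eq. (15) gives

$$W=r_j(s+L)-r_i(s)+\mathcal O(\varepsilon\rho\langle s\rangle^{M+10}).$$

This proves Eq. (16).

(iii) *The estimate closes.* Let $\hat\xi$ be the minimizer in Eq. (10). By Eq. (16),

$$|r-\hat\xi|_I\le CK(\delta+\varepsilon\rho).$$

Also $|\hat\xi|_I\le2|r|_I$, so $|\xi|\le C\rho_0$. The element $g=e^\xi g_0$ is an allowed competitor to $g_0$, and $g-g_0=\xi+\mathcal O(\varepsilon|\xi|)$. Equation (13) gives $|r_g-(r-\hat\xi)|_I\le C\varepsilon\rho_0$. Since $g_0$ is a minimizer,

$$\rho_0\le CK(\delta+\varepsilon\rho).\tag{17}$$

We now apply Eq. (17) to the histories shifted by $n$. Their values of $\delta$ and $\rho$ are at most $\langle n\rangle^M$ times the original ones, because $\langle s+n\rangle\le\langle s\rangle\langle n\rangle$. Dividing by $\langle n\rangle^M$ and taking the supremum gives $\rho\le CK(\delta+\varepsilon\rho)$. Thus $\rho\le2CK\delta$ whenever $CK\varepsilon\le1/2$.

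Finally we apply $D$ to Eq. (16) at $s=0$ and use $DAr=0$. This yields Eq. (9), and hence Eq. (8), with $\Gamma$ a sufficiently large constant multiple of $K$.

It remains to exhibit rigid networks. We first verify (R2) for the box and, at the same time, for the regular octahedron with all fifteen pairs linked. Both are inscribed in a sphere about the origin, of radius $R$ say. Both contain a fully linked rectangle normal to each coordinate axis. Both are also infinitesimally rigid as bar frameworks. For the complete octahedron this is immediate. In the box, the face diagonals form two tetrahedra, and three orthogonal edges tie each corner of one to the other. So the constant solutions of $Au=0$ are common clock offsets and rigid motions.

Suppose there is a nonconformal polynomial solution. Derivatives of solutions are solutions, so there is a nonconformal solution $u$ whose derivative $\dot u=\hat\xi$ is conformal. Translations, boosts and the dilation are themselves time derivatives of conformal fields. We may therefore assume that $\hat\xi$ is a rotation $\boldsymbol\omega$ plus a special conformal field $b$.

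Write $u=\int_0^t\hat\xi\,dt'+(\tau_j,\mathbf x_j)$, with the last term constant. Because $k^\mu k^\nu\partial_\mu\hat\xi_\nu=0$, the first term contributes $\int k\cdot\hat\xi(0,\mathbf X)\,d\sigma$ to each link. Adding and subtracting the equations for the two directions gives

$$\begin{aligned}\tau_j-\tau_i&=\int_i^j\big[\boldsymbol\omega\times\mathbf X+2(\mathbf b\cdot\mathbf X)\mathbf X-|\mathbf X|^2\mathbf b\big]\cdot d\mathbf X,\\ \mathbf n_{ij}\cdot(\mathbf x_j-\mathbf x_i)&=-b^0\int_i^j|\mathbf X|^2d\sigma=-b^0L_{ij}\big(R^2-L_{ij}^2/6\big).\end{aligned}\tag{18}$$

By the first equation, the curl $2\boldsymbol\omega+4\mathbf b\times\mathbf X$ has no flux through any of the four triangles in a rectangle. Its normal component is affine, so it vanishes on the whole plane of the rectangle. The three orientations give $\boldsymbol\omega=\mathbf b=0$.

Now multiply the second equation by $L_{ij}$, and sum over the diagonals minus the sides of a rectangle with sides $\ell$ and $\ell'$. The left side vanishes for all displacements, and the right side is $\frac23b^0\ell^2\ell'^2$. Hence $b^0=0$. So $u$ is constant and therefore conformal, a contradiction.

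To verify (R1) for the box, regard Eq. (4) as a function of three variables,

$$(v_0,v_1,v_2)=\big(e^{\lambda},e^{\sqrt{13}\lambda},e^{\sqrt{20}\lambda}\big).$$

We claim that there is a finite set $\mathcal F$ of algebraic numbers such that $Au=0$ has a nonzero solution only if $v_0\in\mathcal F$ and at least one of $v_1,v_2$ is in $\mathcal F$.

If $\tau\ne0$, no $\alpha_a$ vanishes, and Eq. (4) requires $\gamma_{12}=\gamma_1+\gamma_2$ and $\gamma_{13}=\gamma_1+\gamma_3$. The first is an algebraic equation for $v_0$. It is not an identity, since its two sides tend to $5$ and $7$ as $v_0\to\infty$. The second equation then fixes $v_1$.

If $\tau=0$, some $x_l\neq0$. Then $\alpha_l=0$, so $v_0^{24}=1$. If neither $\alpha_{13}$ nor $\alpha_{23}$ vanished, we would have $L_1x_1=L_2x_2=-L_3x_3\ne0$, and hence

$$\chi_1v_0^3=\chi_2v_0^4=\chi_1\chi_2v_0^5=-1 .$$

These equations imply both $v_0^2=-1$ and $v_0^6=1$, which is impossible. So $v_1$ or $v_2$ equals $\pm1$, and the claim holds.

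The Gelfond–Schneider theorem [16] states that $e^\lambda$ and $e^{\theta\lambda}$ cannot both be algebraic when $\lambda\ne0$ and $\theta$ is an algebraic irrational. This proves (R1).

The same argument controls the growth of $\Gamma$. Suppose $|\Omega|$ is large, and that $e^{i\Omega}$ and $e^{i\theta\Omega}$ lie within a small distance $\eta$ of $w,w'\in\mathcal F$, with $\theta=\sqrt{13}$ or $\sqrt{20}$. For some integers $n,n'=\mathcal O(\Omega)$,

$$\Lambda=\theta\log w-\log w'+2(\theta n-n')\log(-1)=\mathcal O(\eta),$$

and $\Lambda\neq0$ by Gelfond–Schneider. Baker's theorem (Ref. [16], Theorem 3.1) bounds a nonzero linear form in fixed logarithms of algebraic numbers. If its coefficients are algebraic, of bounded degree and of height at most $\mathcal H\ge2$, its modulus exceeds $\mathcal H^{-C}$. Thus $\eta\ge|\Omega|^{-C}$.

Łojasiewicz's inequality [17] bounds a nonnegative analytic function on the torus $|v_0|=|v_1|=|v_2|=1$ from below by a constant times a power of the distance to its zeros. Applied to $\det A^\dagger A$, it gives

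$$\det A^\dagger A\ge C^{-1}|\Omega|^{-C}\qquad(|\Omega|\ge1).$$

Choose $\psi$ supported in $|\Omega|\le3B+2$, with derivatives bounded independently of $B$. The first $m+2$ derivatives of Eq. (11) are then bounded by a power of $1+B$, and so are $K$ and $\Gamma$.

Now take six fully linked stations in general position. The polynomial solutions of degree at most three form the kernel of a finite matrix that is analytic in the positions. This kernel has dimension $15$ at the octahedron, and hence almost everywhere. A solution of higher degree would have a cubic derivative. So (R2) holds almost everywhere.

For (R1), note that $A$ depends only on the products $\Omega\mathbf X_j$ when $\Omega>0$, and that negative frequencies follow by conjugation. We may therefore set $\Omega=1$. Let $f_j$ be the determinant of the $20\times20$ matrix for the five stations other than $j$. It is analytic in the positions, and it is not identically zero. Indeed, as $\lambda\to+\infty$ the rescaled rows become $k_{il}\cdot u_l$, and the four incoming $k$ at each station are generically independent. The determinant is entire in $\lambda$, so it cannot vanish on the whole imaginary axis.

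If some $f_j\ne0$, a solution of $Au=0$ vanishes at five stations. It then vanishes at the sixth, because the vectors $(1,\pm\mathbf n_{ij})$ span spacetime.

The common zeros of the $f_j$ form a countable union of submanifolds of $\mathbb R^{18}$. A piece of dimension $17$ or more would project onto a set with interior when a suitable $\mathbf X_j$ is dropped. Since $f_j$ does not depend on $\mathbf X_j$, it would vanish identically. So the common zeros have dimension at most $16$, and all their rescalings together have measure zero. This proves (R1) almost everywhere.

To find a sensitive $D$, we use the combination of Ref. [4]. On the octahedron, it subtracts the two directions of travel from pole to pole through each equatorial vertex, and sums the four results with alternating signs. It satisfies $DA=0$, and its response to a wave along the axis is nonzero [4]. The limit $\lambda\to+\infty$ shows that $A$ has rank $24$ on the fully linked octahedron, except at isolated frequencies. Some $25\times25$ minor of the augmented matrix $(A\,|\,S)$ is therefore nonzero there, and hence for almost every configuration. Expanding this minor along its last column gives a finite sum of delays $D$ with $DA=0$ and $DS\neq0$.

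Adding further stations preserves (R1) and (R2), since the noise of each is determined by its links to the first six. This completes the proof of the theorem.

We turn to the response. To first order in the wave, $e$ is the integral (3) along the displaced ray, divided by a Doppler factor $1+\mathcal O(\varepsilon)$. Let $h_1$ bound $|h_{\mu\nu}|$ and its first derivatives over the detector. To this order, Eq. (8) gives

$$\Phi=(DS)(0)+\mathcal O(\Gamma\varepsilon h_1).\tag{19}$$

The noise has been reduced to a calibration error, which vanishes with the wave. Readout noise likewise passes through $D$ as in the linear scheme, up to the correction in Eq. (8).

The signal $DS$ is gauge invariant, and Eq. (19) holds in any gauge in which the world lines belong to $\mathcal N$. In the proper reference frame, $h_1=\mathcal O(\Omega^2h)$ at low frequencies. The error there is a fraction $\mathcal O(\Gamma\varepsilon)$ of an $f^2$ response.

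For the box, take $h_{11}=-h_{22}=he^{\lambda(t-X_3)}$ and put $H=h\cosh(\lambda L_3/2)/(2\lambda)$. Averaging Eq. (3) over each type of link gives

$$\frac{L_lS_l}{\alpha_l}=\pm H\gamma_l,\qquad S_3=0,\qquad\frac{L_{l3}S_{l3}}{\alpha_{l3}}=\pm H(\gamma_{l3}-\gamma_3),$$

with the upper sign for $l=1$ and the lower sign for $l=2$. Hence $F_l=\Delta_l(\tau\mp H)$. The wave shifts the two clock readings in opposite directions, and

$$DS=\frac{\Delta_1\Delta_2}{\lambda^4}\cosh\frac{\lambda L_3}{2}\;h\;\simeq\;-\frac49L_1^2L_2^2L_3^4\,\Omega^2h\qquad(\Omega\to0).\tag{20}$$

This is the $f^2$ law of the best linear schemes that cancel both kinds of noise [4].

Equation (8) also covers noise outside the band. Let $w$ be additional noise with $|w|,|\dot w|\le\varepsilon$. Differentiating the null condition along $u+\theta w$ gives

$$\partial_\theta y_{ij}=-\frac{U\cdot[w_j(s_*)-w_i(s)]}{U\cdot\dot Z_j(s_*)},$$

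where $U$ is the null separation and $s_*$ the reception reading. Thus $e=Aw$, up to $\mathcal O(\varepsilon)$ times nearby values of $|w|+|\dot w|$. Since $DAw=0$, in flat spacetime

$$|\Phi|\le C\,\Gamma\varepsilon\,\big\|\,|w|+|\dot w|\,\big\|.\tag{21}$$

For the box, this removes the need for a band limit. Let the noise be $\varepsilon f$, with $f$ and each of its derivatives bounded. Split it with a smooth low-pass filter at $B=\varepsilon^{-1/(2\kappa)}$. The low-frequency part has size $\mathcal O(\varepsilon)$, and $\Gamma\varepsilon=\mathcal O(\varepsilon^{1/2})$. The high-frequency part and its derivative are $\mathcal O(\varepsilon B^{-n})$ for every $n$. Therefore

$$\Phi=(DS)(0)+\mathcal O(\varepsilon^{1/2}h_1)+\mathcal O(\varepsilon^n)\qquad\text{for every }n,\tag{22}$$

with constants that depend on $n$ and on the bounds for $f$. Smooth noise is canceled to all orders.

Finite records can be treated in the same way. Setting the data to zero for $|s|>T$, beyond the support of $D$, is a perturbation with $(De)(0)=0$ and $\|e\|\le C\varepsilon T^{-M}$. It leaves a residual $\mathcal O(\Gamma\varepsilon^2T^{-M})$, and $M$ can be chosen as large as we like.

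Finally, let a rigid network rotate or drift without bound. Assume only that $u$ is band limited, that $|u(0)|\le\varepsilon$, and that $|\dot u|\le\varepsilon$. Keep the data for $|s|\le T=\varepsilon^{-1/2}$. Choose a Schwartz function $\varphi(s)=1+\mathcal O(s^M)$ with spectrum in $[-1,1]$. Then $u(s)\varphi(s/T)$ lies in the class $\mathcal N$ with band $B+1$ and amplitude $C/T$, and its flat data differ from the record by $\|e\|=\mathcal O(T^{-M-1})$. Fitting within that class and arguing as for Eq. (21) leaves a residual $\mathcal O(\varepsilon^{1+M/2})$. Rotation and flexing are thus canceled to any prescribed order in the velocities.

In summary, displacement and clock noise of finite amplitude can be removed exactly from light travel times while the GW response is retained. Six stations suffice, the same number that the linear count requires in three dimensions. The proof uses (R1) only for $0<|\Omega|\le3B$, so for sufficiently small $B$ it also applies to the octahedron of Refs. [4,5] once its three diagonals are linked.

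The result is one of principle. The stations are points, noise arising within a link is not canceled, and the $f^2$ shot-noise penalty remains. We have not evaluated $\Gamma$ numerically, nor analyzed an algorithm for the fit. The global optimum is not needed, however. By Eq. (9), any trial $\hat u\in\mathcal N$ satisfies Eq. (8) with $\|e\|$ replaced by the mean of $\|e\|$ and the trial's own misfit, which can be computed from the data.

---

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **116**, 061102 (2016).

[2] S. Kawamura and Y. Chen, Phys. Rev. Lett. **93**, 211103 (2004); gr-qc/0405093.

[3] Y. Chen and S. Kawamura, Phys. Rev. Lett. **96**, 231102 (2006); gr-qc/0504108.

[4] Y. Chen *et al.*, Phys. Rev. Lett. **97**, 151103 (2006); gr-qc/0603054.

[5] Y. Wang *et al.*, Phys. Rev. D **88**, 104021 (2013); arXiv:1306.3865.

[6] A. Nishizawa *et al.*, Phys. Rev. D **105**, 124017 (2022).

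[7] T. Gefen, R. Tarafder, R. X. Adhikari, and Y. Chen, Phys. Rev. Lett. **132**, 020801 (2024); arXiv:2209.02998.

[8] F. B. Estabrook and H. D. Wahlquist, Gen. Relativ. Gravit. **6**, 439 (1975).

[9] M. Vallisneri, J.-B. Bayle, S. Babak, and A. Petiteau, Phys. Rev. D **103**, 082001 (2021); arXiv:2008.12343.

[10] B. Coll, gr-qc/0306043; P. Delva *et al.*, arXiv:1106.3168.

[11] H. Wu, X. Fan, and L. Chen, arXiv:2610.21112.

[12] H. J. Landau and W. L. Miranker, J. Math. Anal. Appl. **2**, 97 (1961).

[13] M. Hanke, A. Neubauer, and O. Scherzer, Numer. Math. **72**, 21 (1995).

[14] Yu. G. Reshetnyak, *Stability Theorems in Geometry and Analysis* (Kluwer, Dordrecht, 1994).

[15] P. A. M. Dirac, Ann. Math. **37**, 429 (1936).

[16] A. Baker, *Transcendental Number Theory* (Cambridge University Press, Cambridge, 1975).

[17] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
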